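\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathbf{DR}^{\bullet}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\coker}{coker}

\title[De Rham cohomology of holonomic $\mathscr{D}$-modules]{Finiteness of de Rham cohomology for holonomic $\mathscr{D}$-modules on rigid analytic varieties: a short proof}
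\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R\k{a}czka's theorem that holonomic $\mathscr{D}$-modules on a smooth, quasi-compact and quasi-separated rigid analytic variety over $\mathbb{C}(\!(t)\!)$ have finite dimensional de Rham cohomology. It works over every complete nonarchimedean field of residue characteristic zero, discretely valued or not.
\end{abstract}

\maketitle

\section{Introduction}

The prototype of the finiteness theorems for de Rham cohomology with coefficients is due to J.\ Bernstein: a holonomic module over a Weyl algebra in characteristic zero has finite dimensional de Rham cohomology (see \cite[Chapter 1, Theorem 6.1]{Bjork}). The same is true on any smooth complex algebraic variety \cite[Theorem 3.2.3]{HTT}. In rigid analytic geometry the answer depends on the residue field. Over $\mathbb{Q}_p$ finiteness fails even for the structure sheaf of the closed unit disc, and the positive results, such as those of E.\ Gro{\ss}e-Kl\"onne \cite{GK}, use overconvergent functions.

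F.\ R\k{a}czka showed that no such correction is needed over a discretely valued field of equal characteristic zero \cite[Theorem 1.1]{R2}. His proof occupies the two papers \cite{R1} and \cite{R2} (see also the thesis \cite{R3}), and in the introduction to \cite{R2} he asks whether the valuation has to be discrete. We give a shorter proof, which also shows that it does not.

\begin{thm}\label{MainThm}
Let $K$ be a complete, nontrivially valued nonarchimedean field whose residue field has characteristic zero. Let $X$ be a smooth rigid analytic variety over $K$ that is quasi-compact and quasi-separated, and let $\mM$ be a holonomic $\mathscr{D}_X$-module. Then $H^i_{\dR}(X,\mM)$ is finite dimensional over $K$ for every $i$.
\end{thm}

As in \cite{R2}, we treat polydiscs first (Proposition \ref{Polydisc}), then affinoids with coordinates (Proposition \ref{Affinoid}), and then glue. On a polydisc one would like to choose a lattice $L$ in the module, apply Bernstein's theorem to its reduction, and lift the result by successive approximation. The obstacle is that $L$ need not be complete. R\k{a}czka overcomes it by extending scalars to the completed Weyl algebra. Our main point is that nothing has to be completed. A free resolution of $L$ turns the de Rham complex into a complex of finite free modules over the Tate algebra, and these are complete already.

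The following example, taken from \cite{R2}, shows the mechanism. Let $K=\mathbb{C}(\!(t)\!)$, $\cD=K\langle z\rangle[\partial]$ and $M=\cD/\cD(1-t\partial)$. The lattice $L$ generated by the class of $1$ satisfies $L=tL$, so no approximation argument can be run inside $L$. But the resolution $0\to\cD\to\cD\to M\to0$ shows that the de Rham cohomology of $M$ is computed by
\[
K\langle z\rangle\xrightarrow{\ 1+t\frac{d}{dz}\ }K\langle z\rangle .
\]
This is a complex of Banach spaces. Its differential is a small perturbation of the identity, so it is acyclic.

Let us say what is borrowed and what is saved. Besides the three-step plan, we take from R\k{a}czka the idea of finding a good lattice by writing the module as an Ext group \cite[proof of Theorem 1.2]{R1}; it appears, with a full proof, in Lemma \ref{Lattice}. No result of \cite{R1} or \cite{R2} is assumed. The completed Weyl algebra disappears, and with it the need for its noetherianity, its flatness, its global dimension, and the duality argument comparing cohomology before and after completion. The sheaf-theoretic direct image, with its transfer modules, side-changing and adapted local coordinates, is replaced by the single formula \eqref{Nabla}. From the theory of $\mathscr{D}$-modules we quote two textbook results, Theorems \ref{Grade} and \ref{Bernstein}, on which the original proof relies as well.

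\section{Preliminaries on $\mathscr{D}$-modules}

We fix $K$ as in Theorem \ref{MainThm}, with valuation ring $\oo$, maximal ideal $\mm$ and residue field $k$. Modules are left modules unless stated otherwise.

\subsection{Modules of minimal dimension}

A \emph{coordinate system} on a smooth affinoid $\Spa A$ consists of elements $x_1,\dots,x_n\in A$ whose differentials form a basis of the cotangent sheaf. The dual derivations $\partial_1,\dots,\partial_n$ are continuous and commute, and the ring of differential operators is
\[
\cD_A=\bigoplus_\alpha A\,\partial^\alpha=\bigoplus_\alpha\partial^\alpha A .
\]
Let $R$ be either $\cD_A$ or the Weyl algebra $W_n=k[x_1,\dots,x_n][\partial_1,\dots,\partial_n]$, filtered by the order of operators. Then $\gr R$ is a polynomial ring in $\xi_1,\dots,\xi_n$ over $A$ or over $k[x_1,\dots,x_n]$. It is a regular noetherian ring whose maximal ideals all have height $2n$. In particular $R$ is left and right noetherian.

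For a finitely generated $R$-module $M$ we write $\Ch(M)$ for the support of the $\gr R$-module $\gr M$, formed with any good filtration. The following holds for every positively filtered ring whose associated graded ring is commutative, regular and of pure dimension $2n$.

\begin{thm}[{\cite[Theorem D.4.3]{HTT}}]\label{Grade}
Let $M\neq0$ be a finitely generated left or right $R$-module. Then
\begin{enumerate}
\item $\min\{i:\Ext^i_R(M,R)\neq0\}+\dim\Ch(M)=2n$;
\item $\dim\Ch(\Ext^i_R(M,R))\leq 2n-i$ for all $i$.
\end{enumerate}
\end{thm}

A finitely generated module $M$ is \emph{of minimal dimension} if $\Ext^i_R(M,R)=0$ for $i<n$. (Since $R$ has global dimension $n$, this is the notion used in \cite{R2}.) By (1) it is equivalent to ask that $\dim\Ch(M)\leq n$, so the property passes to submodules and quotients. For $R=W_n$ these are the usual holonomic modules.

\subsection{De Rham cohomology}

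The \emph{de Rham complex} $\DR(M)$ of an $R$-module $M$ is the Koszul complex of the commuting operators $\partial_1,\dots,\partial_n$ on $M$, placed in degrees $0,\dots,n$. Its cohomology is denoted $H^i_{\dR}(M)$.

\begin{thm}[{Bernstein, \cite[Chapter 1, Theorem 6.1]{Bjork}}]\label{Bernstein}
If $M$ is a $W_n$-module of minimal dimension, then $\dim_kH^i_{\dR}(M)<\infty$ for all $i$.
\end{thm}

We use the following elementary property of Koszul complexes twice.
\begin{equation}\label{Koszul}
\parbox{0.86\textwidth}{For a vector space $V$, the Koszul complex of $\tau_1,\dots,\tau_m$ on $V[\tau_1,\dots,\tau_m]$ has cohomology only in degree $m$, where it is $V[\tau]/\sum_j\tau_jV[\tau]=V$.}
\end{equation}
For an $R$-module $P$ put $\partial P=\sum_j\partial_jP$. The next lemma is the classical passage from $\mathscr{D}$-modules to complexes of differential operators (cf.\ \cite{Saito}).

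\begin{lem}\label{Resolution}
If $P_\bullet\to M$ is a free resolution of an $R$-module, then $H^{n-i}_{\dR}(M)\simeq H_i(P_\bullet/\partial P_\bullet)$ for all $i$.
\end{lem}

\begin{proof}
Consider the double complex $\DR(P_\bullet)$, which is bounded in the de Rham direction. Taking homology along the resolution leaves $\DR(M)$. Writing operators with the $\partial^\alpha$ on the left, we see from \eqref{Koszul} that taking cohomology in the de Rham direction leaves only $P_\bullet/\partial P_\bullet$, in degree $n$.
\end{proof}

\subsection{Holonomic $\mathscr{D}_X$-modules}

A $\cD_A$-module $M$ defines a presheaf $\widetilde M$ on the rational subsets of $\Spa A$ by
\[
\widetilde M(\Spa B)=\cD_B\otimes_{\cD_A}M=B\otimes_AM .
\]
The next lemma is standard (cf.\ \cite[Section 2]{R2}).

\begin{lem}\label{Local}
The presheaf $\widetilde M$ is a sheaf. Moreover, for every rational subset $U=\Spa B$ of $\Spa A$:
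\begin{enumerate}
\item $H^i(U,\widetilde M)=0$ for $i>0$;
\item if $M$ is of minimal dimension, then so is the $\cD_B$-module $\widetilde M(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
The augmented alternating \v{C}ech complex of $\cO$ for a finite covering of $U$ by rational subsets is exact by Tate's theorem \cite[8.2.1]{BGR}. It is bounded and its terms are flat over $A$ \cite[7.3.2, Corollary 6]{BGR}, so it stays exact after applying $-\otimes_AM$. Rational subsets form a basis of quasi-compact open sets, stable under intersection. Hence $\widetilde M$ is a sheaf, and (1) follows from Cartan's criterion.

The ring $\cD_B=B\otimes_A\cD_A=\cD_A\otimes_AB$ is flat over $\cD_A$ on both sides. Resolving $M$ by free modules of finite rank we get $\Ext^i_{\cD_B}(\widetilde M(U),\cD_B)=\Ext^i_{\cD_A}(M,\cD_A)\otimes_{\cD_A}\cD_B$, which gives (2).
\end{proof}

Following \cite{R2}, we call a $\mathscr{D}_X$-module $\mM$ \emph{holonomic} if $X$ is covered by open affinoids $\Spa A$ with coordinate systems on which $\mM\simeq\widetilde M$ for a $\cD_A$-module $M$ of minimal dimension. For $U\subset X$ open, $H^i_{\dR}(U,\mM)$ is the hypercohomology on $U$ of the de Rham complex $\mM\otimes_{\cO_X}\Omega^\bullet_X$. On $\Spa A$ the terms of this complex are finite sums of copies of $\widetilde M$. So Lemma \ref{Local}(1) gives
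\begin{equation}\label{Comparison}
H^i_{\dR}(U,\mM)=H^i_{\dR}(\widetilde M(U))\qquad\text{for every rational subset }U\subset\Spa A .
\end{equation}

\section{$\mathscr{D}$-modules on Tate polydiscs}

Fix $N\geq1$. Let $T=K\langle z_1,\dots,z_N\rangle$ be the Tate algebra with its Gauss norm, and put $\cD=\cD_T$ and $W=W_N$. In this section we prove the following case of Theorem \ref{MainThm}.

\begin{prop}\label{Polydisc}
If $M$ is a $\cD$-module of minimal dimension, then $\dim_KH^i_{\dR}(M)<\infty$ for all $i$.
\end{prop}

\subsection{Lattices}

For an $\oo$-module $E$ we write $E_K=E\otimes_\oo K$ and $\ol E=E/\mm E$. Let $T^\circ=\oo\langle z_1,\dots,z_N\rangle$ and $\cD^\circ=\bigoplus_\alpha T^\circ\partial^\alpha$, so that $\cD^\circ_K=\cD$ and $\ol{\cD^\circ}=W$. A \emph{lattice} in a left or right $\cD$-module $M$ is a finitely generated $\cD^\circ$-submodule $L$ with $L_K=M$. Any finite set of generators of $M$ generates a lattice.

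A submodule $E'\subset E$ is \emph{saturated} if $E/E'$ has no $\oo$-torsion. Torsion-free $\oo$-modules are flat, so in this case $\ol{E'}\to\ol E$ is injective.

\begin{lem}\label{Saturated}
The following hold for left and for right modules.
\begin{enumerate}
\item Every saturated $\cD^\circ$-submodule $I\subset(\cD^\circ)^a$ is finitely generated.
\item Every lattice $L$ has a resolution $P_\bullet$ by free $\cD^\circ$-modules of finite rank. The complexes $(P_\bullet)_K$ and $\ol P_\bullet$ are resolutions of $L_K$ and $\ol L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $K$ is discretely valued, then $\gr\cD^\circ=T^\circ[\xi]$ is noetherian, hence so is $\cD^\circ$, and we are done.

For general $K$ we use the fact that a finitely generated $T^\circ$-module which is flat over $\oo$ is finitely presented \cite[7.3, Theorem 4]{Bosch}. Let $F$ be the order filtration. Then $I_j=I\cap(F_j\cD^\circ)^a$ is saturated in a free $T^\circ$-module of finite rank, so it is finitely generated over $T^\circ$ and $\ol{I_j}\subset(F_jW)^a$. The Rees ring $\bigoplus_jF_jW$ is noetherian, so its graded module $\bigoplus_j\ol{I_j}\subset\bigoplus_j(F_jW)^a$ is generated by the classes of finitely many elements $g_s\in I_{j_s}$. For left modules this says that
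\[
I_j=\sum_s(F_{j-j_s}\cD^\circ)\,g_s+\mm I_j\qquad\text{for all }j.
\]
As $\mm T^\circ$ lies in the Jacobson radical of $T^\circ$, Nakayama's lemma removes the term $\mm I_j$. Thus the $g_s$ generate $I$. Right modules are treated in the same way.

(2) The kernel of a map from $(\cD^\circ)^a$ to a module without $\oo$-torsion is saturated, so repeated use of (1) produces $P_\bullet$. It is a flat resolution of the flat $\oo$-module $L$, so it remains a resolution after tensoring with $K$ or with $k$.
\end{proof}

The next lemma adapts an argument from \cite{R1} to the uncompleted ring. Its first step is the transpose construction of Auslander and Bridger \cite{AB}.

\begin{lem}\label{Lattice}
Every $\cD$-module $M$ of minimal dimension contains a lattice $L$ such that $\ol L$ is a $W$-module of minimal dimension.
\end{lem}

\begin{proof}
Let $E_\bullet\to M$ be a resolution by free $\cD$-modules of finite rank. Put $E_i^*=\Hom_{\cD}(E_i,\cD)$ and $V=\coker(E_{N-1}^*\to E_N^*)$. Since $\Ext^i_{\cD}(M,\cD)=0$ for $i<N$, the sequence
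\[
0\to E_0^*\to E_1^*\to\dots\to E_N^*\to V\to0
\]
is a free resolution of the right $\cD$-module $V$. Hence $\Ext^N_{\cD}(V,\cD)=\coker(E_1\to E_0)=M$.

Choose any lattice $\Lambda\subset V$ and a resolution $P_\bullet\to\Lambda$ as in Lemma \ref{Saturated}(2). The complex $Q^\bullet=\Hom_{\cD^\circ}(P_\bullet,\cD^\circ)$ consists of free left $\cD^\circ$-modules of finite rank, and
\[
H^N(Q^\bullet)_K=\Ext^N_{\cD}(V,\cD)=M,\qquad H^N(\ol Q{}^\bullet)=\Ext^N_W(\ol\Lambda,W).
\]
The last module is of minimal dimension by Theorem \ref{Grade}(2). The module of cocycles $Z\subset Q^N$ is saturated, so it is finitely generated and $\ol Z\to\ol Q{}^N$ is injective. Therefore
\[
\ol{H^N(Q^\bullet)}=\coker\bigl(\ol Q{}^{N-1}\to\ol Z\bigr)\subset H^N(\ol Q{}^\bullet).
\]
Let $L$ be the image of $H^N(Q^\bullet)$ in $M$. It is a lattice, and $\ol L$ is a subquotient of $H^N(\ol Q{}^\bullet)$, hence of minimal dimension.
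\end{proof}

\subsection{Small perturbations of complexes}

The ring $\oo$ contains $\mathbb{Q}$, so by Hensel's lemma a maximal subfield of $\oo$ maps isomorphically onto $k$. We fix such a subfield and regard $k[z]$ as a subring of $T^\circ$. The monomials form an orthonormal basis of $T$. Hence every $k$-linear map $k[z]^a\to k[z]^b$ extends uniquely to a continuous $K$-linear map $T^a\to T^b$, which we denote by the same letter. The extension has norm at most $1$, is compatible with sums and composition, and has finite rank if the original map does.

The following lemma is a form of the familiar stability of Fredholm complexes. It plays the role that \cite[Lemma 3.3]{R1} has in the original proof.

\begin{lem}\label{Perturbation}
Let $(k[z]^{a_\bullet},d_0)$ be a chain complex of $k$-vector spaces whose homology is finite dimensional in each degree. Let $d$ be a continuous $K$-linear differential on $C_\bullet=T^{a_\bullet}$ such that $\|d-d_0\|<1$ in each degree. Then $\dim_KH_i(C_\bullet,d)<\infty$ for all $i$.
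\end{lem}

\begin{proof}
A complex of vector spaces is the direct sum of its homology and a contractible complex. So there are $k$-linear maps $h$ of degree $1$ and $p$ of degree $0$ such that $d_0h+hd_0+p=1$ and $p$ has finite rank in each degree. Extend them to $C_\bullet$ and put
\[
\Phi=dh+hd+p .
\]
On each Banach space $C_i$ we have $\|\Phi-1\|<1$, so $\Phi$ is bijective. Since $d^2=0$, we also have $\Phi d-d\Phi=pd-dp$.

Let $c\in C_i$ be a cycle and write $c=\Phi b$. Then $\Phi(db)=pdb-dpb$, so $db$ lies in the finite dimensional space $E=\Phi^{-1}(pC_{i-1}+dpC_i)$. Thus
\[
c=d(hb)+h(db)+pb\in dC_{i+1}+hE+pC_i ,
\]
and $hE+pC_i$ is a finite dimensional space that does not depend on $c$.
\end{proof}

\subsection{Proof of Proposition \ref{Polydisc}}

\begin{proof}
Take $L\subset M$ as in Lemma \ref{Lattice} and $P_\bullet\to L$ as in Lemma \ref{Saturated}(2), say $P_i=(\cD^\circ)^{a_i}$. We have $\cD/\partial\cD=T$ and $W/\partial W=k[z]$. So Lemma \ref{Resolution}, applied to $(P_\bullet)_K$ and to $\ol P_\bullet$, gives complexes $(T^{a_\bullet},d)$ and $(k[z]^{a_\bullet},d_0)$ with
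\[
H_i(T^{a_\bullet},d)=H^{N-i}_{\dR}(M),\qquad H_i(k[z]^{a_\bullet},d_0)=H^{N-i}_{\dR}(\ol L).
\]
The spaces $H^{N-i}_{\dR}(\ol L)$ are finite dimensional by Theorem \ref{Bernstein}.

Each differential of $P_\bullet$ is right multiplication by a matrix over $\cD^\circ$. If $\sum_\alpha g_\alpha\partial^\alpha$ is an entry of this matrix, then the corresponding entries of $d$ and $d_0$ are
\[
f\mapsto\sum_\alpha(-\partial)^\alpha(g_\alpha f)\qquad\text{and}\qquad f\mapsto\sum_\alpha(-\partial)^\alpha(\ol g_\alpha f),
\]
where $\ol g_\alpha\in k[z]\subset T^\circ$ is the reduction of $g_\alpha$. In a given degree only finitely many $g_\alpha$ occur, each satisfies $|g_\alpha-\ol g_\alpha|<1$, and $\|\partial^\alpha\|\leq1$. Hence $\|d-d_0\|<1$ in each degree, and Lemma \ref{Perturbation} applies.
\end{proof}

\section{Direct image along a closed embedding into a polydisc}

Let $\Spa A$ be a smooth affinoid with a coordinate system $x_1,\dots,x_n$. We now extend Proposition \ref{Polydisc} to this setting.

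\begin{prop}\label{Affinoid}
If $M$ is a $\cD_A$-module of minimal dimension, then $\dim_KH^i_{\dR}(M)<\infty$ for all $i$.
\end{prop}

\subsection{A formula for the direct image}

We embed $\Spa A$ into a polydisc that has the $x_i$ among its coordinates. The embedding then behaves like a graph, and the classical formula for the direct image along a graph (cf.\ \cite{Malgrange}) is valid globally. We check what we need by hand.

After rescaling we may assume that the $x_i$ are power-bounded. Choose power-bounded $y_1,\dots,y_m\in A$, with $m\geq1$, such that
\[
\pi\colon T=K\langle u_1,\dots,u_n,v_1,\dots,v_m\rangle\to A,\qquad u_i\mapsto x_i,\quad v_j\mapsto y_j,
\]
is surjective. Put $N=n+m$ and $y_{ij}=\partial_i(y_j)$, and denote the partial derivatives of $f\in T$ by $f_{u_i}$ and $f_{v_j}$. The chain rule
\begin{equation}\label{Chain}
\partial_i(\pi(f))=\pi(f_{u_i})+\sum_jy_{ij}\,\pi(f_{v_j})
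\end{equation}
holds for polynomials, hence for all $f\in T$ by continuity.

Let $\tau_j=\partial/\partial v_j$ and consider the subring $S=\bigoplus_\beta\tau^\beta T$ of $\cD_T$. Given a $\cD_A$-module $M$, we let $T$ act on it through $\pi$ and form the $S$-module
\[
M'=S\otimes_TM=M[\tau_1,\dots,\tau_m].
\]
The action of $f\in T$ on $M'$ is determined by the rules $fw=\pi(f)w$ for $w\in M$ and $[\tau_j,f]=f_{v_j}$. Define operators $\nabla_1,\dots,\nabla_n$ on $M'$ by
\begin{equation}\label{Nabla}
\nabla_i(\tau^\beta w)=\tau^\beta(\partial_iw)-\sum_j\tau_j\tau^\beta(y_{ij}w),\qquad w\in M.
\end{equation}

\begin{lem}\label{DirectImage}
With this notation the following hold.
\begin{enumerate}
\item Letting $\partial/\partial u_i$ act by $\nabla_i$ makes $M'$ a $\cD_T$-module.
\item If $M$ is of minimal dimension, then so is $M'$.
\item $H^{i+m}_{\dR}(M')\simeq H^i_{\dR}(M)$ for all $i$.
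\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\nabla_i$ commute with the $\tau_j$ by definition, and with each other because $\partial_i(y_{lj})=\partial_l(y_{ij})$. It remains to show, for fixed $i$, that the operator $e(f)=[\nabla_i,f]-f_{u_i}$ vanishes for all $f\in T$. For $w\in M$ the rule $[\tau_j,f]=f_{v_j}$ and \eqref{Chain} give
\[
[\nabla_i,f]w=\partial_i(\pi(f))\,w-\sum_j\pi(f_{v_j})\,y_{ij}w=\pi(f_{u_i})w .
\]
So every $e(f)$ kills $M$. Since $e(f)\tau_j=\tau_je(f)-e(f_{v_j})$, induction on the degree in $\tau$ shows that every $e(f)$ kills $M'$.

(2) Let $F$ be a good filtration on $M$ and put $G_\ell M'=\bigoplus_\beta\tau^\beta F_{\ell-|\beta|}M$. This filtration is compatible with the order filtration of $\cD_T$, and $\gr^GM'=(\gr^FM)[\tau]$. The latter is a finitely generated $A[\xi,\tau]$-module whose support has dimension $\dim\Ch(M)+m\leq N$. Write $\eta_i$ for the symbol of $\partial/\partial u_i$. The ring $\gr\cD_T=T[\eta,\tau]$ acts on $\gr^GM'$ through the surjection
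\[
T[\eta,\tau]\to A[\xi,\tau],\qquad f\mapsto\pi(f),\quad\eta_i\mapsto\xi_i-\sum_jy_{ij}\tau_j,\quad\tau_j\mapsto\tau_j .
\]
Hence $G$ is good, $M'$ is finitely generated, and $\dim\Ch(M')\leq N$.

(3) The complex $\DR(M')$ is the total complex of the bounded double complex formed by the Koszul differentials of the $\nabla_i$ and of the $\tau_j$. By \eqref{Koszul} its cohomology in the $\tau$-direction is concentrated in degree $m$, where it is the Koszul complex of the $\nabla_i$ on $M'/\sum_j\tau_jM'=M$. By \eqref{Nabla}, $\nabla_i$ acts on this quotient as $\partial_i$.
\end{proof}

\subsection{Proof of Proposition \ref{Affinoid}}

\begin{proof}
By Lemma \ref{DirectImage}, $M'$ is a $\cD_T$-module of minimal dimension and $H^i_{\dR}(M)\simeq H^{i+m}_{\dR}(M')$. This space is finite dimensional by Proposition \ref{Polydisc}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{MainThm}]
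Call an open subset $U\subset X$ \emph{good} if $\dim_KH^i_{\dR}(U,\mM)<\infty$ for all $i$. If $U$, $U'$ and $U\cap U'$ are good, then so is $U\cup U'$, by the Mayer--Vietoris sequence.

As $X$ is quasi-compact, it is covered by finitely many affinoids $X_1,\dots,X_r$ as in the definition of holonomicity. Every rational subset of $X_s$ is good by \eqref{Comparison}, Lemma \ref{Local}(2) and Proposition \ref{Affinoid}. A union $U_1\cup\dots\cup U_q$ of rational subsets of $X_s$ is then good by induction on $q$, because $(U_1\cup\dots\cup U_{q-1})\cap U_q$ is a union of $q-1$ rational subsets. So every quasi-compact open subset of $X_s$ is good.

Since $X$ is quasi-separated, this applies to $(X_1\cup\dots\cup X_{s-1})\cap X_s$. By induction on $s$ the union $X_1\cup\dots\cup X_s$ is good, and the case $s=r$ is the theorem.
\end{proof}

\end{document}
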